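\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\curl}{\operatorname{curl}}

\title[Blow-up for the viscous vortex stretching equation]{Finite-time blow-up for the \\ viscous vortex stretching equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation obtained by deleting the advection term from the three-dimensional Navier--Stokes equations in vorticity form. We prove that, for every value of the viscosity, it has solutions that start from a smooth and compactly supported vorticity and blow up in finite time, with no external force. The same is true if the Laplacian is replaced by any of its positive powers. The solutions are axisymmetric and swirl-free, a class in which the Navier--Stokes equations are globally regular, and we determine their asymptotic profile. The proof is based on the Fourier representation of the stretching rate as an anisotropic singular integral, which acts almost as a constant on functions concentrated in a flat region.
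\end{abstract}

\maketitle

\section{Introduction}

The vorticity of a three-dimensional incompressible fluid is advected, stretched and diffused. Motivated by the question of whether stretching alone can overcome diffusion, we consider the equation in which only the last two effects are retained. More precisely, we study the \emph{viscous vortex stretching equation}
\begin{equation}\label{VS}
\partial_t\omega+\nu(-\Delta)^{\gamma}\omega=\mathbb{P}\big[(\omega\cdot\nabla)u\big],\qquad u=\curl(-\Delta)^{-1}\omega,
\end{equation}
for a divergence-free field $\omega$ on $\R^3$. In \eqref{VS} the viscosity $\nu$ is non-negative, $\gamma>0$, and $\mathbb{P}$ is the orthogonal projection onto divergence-free fields. The physical case is $\nu>0$, $\gamma=1$, where adding $\mathbb{P}[(u\cdot\nabla)\omega]$ to the left-hand side gives back the Navier--Stokes equations. The two equations have the same scaling and the same enstrophy balance,
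$$
\frac12\frac{d}{dt}\|\omega\|_{L^2}^2+\nu\|(-\Delta)^{\gamma/2}\omega\|^2_{L^2}=\int_{\R^3}\omega\cdot(\omega\cdot\nabla)u\,dx,
$$
but \eqref{VS} does not inherit the energy inequality.

The idea of neglecting advection goes back to Constantin, Lax and Majda \cite{CLM}, who replaced the stretching term by the one-dimensional expression $\omega H\omega$, with $H$ the Hilbert transform, and found explicit singular solutions. Schochet \cite{Sch} showed that their model still blows up when viscosity is added. Okamoto and Ohkitani \cite{OO} argued, on the basis of reduced equations describing flows of infinite energy, that advection is what prevents blow-up, also in viscous fluids. For the three-dimensional equation \eqref{VS} itself, Miller \cite{Mi1} proved that smooth axisymmetric swirl-free solutions can blow up when $\nu=0$. To our knowledge the case $\nu>0$ has remained open.

Other modifications of the Navier--Stokes equations are known to blow up in the presence of viscosity, see \cite{MS,Tao,Mi2}, but they alter the nonlinearity in different ways. We also note that \eqref{VS} is not the model of Hou and Lei \cite{HL}, in which advection is deleted after a change of unknowns, and which is linear for swirl-free flows.

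In the present paper we show that no amount of dissipation prevents blow-up in \eqref{VS}. We write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, we denote by $u^r$ the radial component of $u$, and we set $H^\infty:=\bigcap_jH^j$. Our main result is the following.

\begin{theorem}\label{main}
Let $\nu\geq0$ and $\gamma>0$, and let $m\geq\gamma$ be an integer. There exist $T>0$ and a divergence-free, axisymmetric and swirl-free vorticity $\omega_0\in C_c^\infty(\R^3;\R^3)$ such that the solution of \eqref{VS} with initial datum $\omega_0$ satisfies $u,\omega\in C^1([0,T);H^\infty)$ and blows up at time $T$. More precisely, there are $c,C>0$ such that, for $t$ close to $T$,
\begin{equation}\label{profile}
\sup_{x\in\R^3}\left|\frac{u^r(x,t)}{r}-\frac{2}{T-t+z^{4m}+r^{6m}}\right|\leq C\,(T-t)^{-1+\frac1{48m}}
\end{equation}
and
\begin{equation}\label{rate}
\|\omega(t)\|_{L^\infty}\geq c\,(T-t)^{-1-\frac1{12m}}.
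\end{equation}
\end{theorem}

For the ordinary Laplacian one can take $m=1$. The singular region is then a disc of radius $(T-t)^{1/6}$ and thickness $(T-t)^{1/4}$, and the stretching rate at its centre is asymptotic to $2/(T-t)$. For our solutions $(\omega\cdot\nabla)u$ is divergence-free, so the theorem also holds if $\mathbb{P}$ is omitted from \eqref{VS}.

The result should be compared with two classical regularity theorems for the equation with advection. For $\gamma=1$ smooth axisymmetric swirl-free solutions are global, by the work of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY}. For $\gamma\geq\frac54$ all smooth solutions of finite energy are global, see Lions \cite{Li}. Theorem~\ref{main} shows that both statements fail when advection is removed.

The proof starts from the fact that, in our symmetry class, the stretching rate is $u^r/r=ZV$. Here $V$ is a primitive in $z$ of $|\omega|/r$, up to sign, regarded as a function on $\R^5$, and $Z$ is the Fourier multiplier with symbol $\xi_5^2/|\xi|^2$. If $V$ varies much faster in $z$ than in $r$, then $ZV$ is close to $V$. If moreover both length scales are large compared with the dissipative one, the equation is close to
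$$
\partial_tV=\tfrac12V^2 .
$$
This ordinary differential equation has the solutions $2/(T-t+\rho(x))$, with $\rho$ arbitrary. We choose $\rho=z^{4m}+r^{6m}$, for which both approximations improve at a polynomial rate as $t\to T$.

To turn this into a proof we combine two estimates in self-similar variables. The first is an energy estimate, in which $Z$ is only treated as a bounded operator. It controls the error by its size on a fixed compact set. The second is a pointwise estimate on that set, in which $Z$ is replaced by the identity. It controls the error up to finitely many Taylor coefficients at the origin, and these are then fixed by a topological argument.

Several ingredients of this scheme come from other problems. Flat blow-up profiles for the semilinear heat equation were constructed by Herrero and Vel\'azquez \cite{HV} and by Bricmont and Kupiainen \cite{BK}, and anisotropic ones by Merle, Rapha\"el and Szeftel \cite{MRS}. The topological selection of the unstable modes follows \cite{BK,MZ}. The treatment of dissipation as a perturbation of an unstable inviscid profile, by means of high-order energy estimates, appears in \cite{MRRS,OP}. What is specific to our problem is the use of a degenerating aspect ratio to make the Biot--Savart law local.

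In Section~\ref{sec:scalar} we show that the same argument gives blow-up for the viscous Constantin--Lax--Majda equation in any dimension $d\geq2$, with any non-zero even singular integral in place of the Hilbert transform.

\section{Preliminaries}

This section contains the functional setting, the reduction of \eqref{VS} to a scalar equation, and the properties of the profile. We write $\|\cdot\|$ for the $L^2$ norm. We use the same letter for a Fourier multiplier and for its symbol, and we set $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$.

\subsection{The function spaces}
Points of $\R^5$ are denoted by $(y,z)\in\R^4\times\R$, and frequencies by $\xi=(\xi',\xi_5)$. We call a function \emph{invariant} if it is radial in $y$ and even in $z$. For an integer $j\geq0$, let $\X^j$ be the space of functions $f$ that are radial in $y$ and odd in $z$, and for which
$$
\|f\|_{\X^j}^2:=\|f\|_{H^j}^2+\|zf\|_{H^j}^2<\infty .
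$$
For $f\in\X^j$ we define
$$
\I f(y,z):=\int_z^\infty f(y,z')\,dz' .
$$
The function $\I f$ is invariant, and $\partial_z\I f=-f$. Hardy's inequality on the half-lines $z>0$ gives
\begin{equation}\label{hardy}
\|\I f\|\leq2\|zf\| .
\end{equation}
The same inequality holds for the derivatives of $f$ with respect to $y$. Hence
\begin{equation}\label{Ibound}
\|\I f\|_{H^j}\leq C_j\|f\|_{\X^j}.
\end{equation}
If $j\geq3$ and $a$ is invariant, the standard product estimate in $H^j(\R^5)$, applied to $f$ and to $zf$, yields
\begin{equation}\label{product}
\|af\|_{\X^j}\leq C_j\big(\|a\|_{H^3}\|f\|_{\X^j}+\|a\|_{H^j}\|f\|_{\X^3}\big).
\end{equation}

\subsection{The anisotropic multipliers}
For $0<\ep\leq1$ we set
$$
\lambda_\ep(\xi):=(\ep^2|\xi'|^2+\xi_5^2)^{1/2},\qquad
Z_\ep:=\frac{\xi_5^2}{\lambda_\ep^2},\qquad R_\ep:=1-Z_\ep,\qquad A_\ep:=\lambda_\ep^{2\gamma}.
$$
In particular $A_1=(-\Delta)^\gamma$, and $Z:=Z_1$ is the operator of the introduction. Note that $0\leq Z_\ep\leq1$, $0\leq A_\ep\leq|\xi|^{2\gamma}$, and
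\begin{equation}\label{Rsymbol}
|R_\ep(\xi)|\leq\frac{\ep|\xi'|}{\lambda_\ep(\xi)} .
\end{equation}
Since $\widehat{zf}=i\partial_{\xi_5}\widehat f$, $\widehat f=-i\xi_5\widehat{\I f}$ and $\xi_5\partial_{\xi_5}A_\ep=2\gamma A_\ep Z_\ep$, we have the commutation formula
\begin{equation}\label{comm}
zA_\ep f=A_\ep(zf)+2\gamma A_\ep Z_\ep\I f .
\end{equation}

The norm of $R_\ep$ on $H^j$ equals $1$ for every $\ep$. The next lemma shows that $R_\ep$ is nevertheless small if one gives up some derivatives and some integrability. We state it in any dimension, with $\xi=(\xi',\xi_d)$ and the obvious meaning of $\lambda_\ep$.

\begin{lemma}\label{flat}
Let $d\geq2$ and $j\geq0$, and let $R_\ep$ be a multiplier on $\R^d$ satisfying \eqref{Rsymbol}. Then
$$
\|R_\ep f\|_{W^{j,\infty}}\leq C\ep^{1/2}\|f\|_{H^{j+d}},\qquad
\|R_\ep f\|_{H^j}\leq C\ep^{1/2}\|f\|_{W^{j+d,1}},
$$
where $C$ depends only on $d$ and $j$.
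\end{lemma}

\begin{proof}
By \eqref{Rsymbol} we have $\int_\R|R_\ep|^2\,d\xi_d\leq\pi\ep|\xi'|$. Therefore
$$
\int_{\R^d}|R_\ep|^2\langle\xi\rangle^{-2d}\,d\xi\leq\pi\ep\int_{\R^{d-1}}|\xi'|\langle\xi'\rangle^{-2d}\,d\xi'\leq C\ep .
$$
The first estimate follows by applying the Cauchy--Schwarz inequality to $\int|R_\ep|\langle\xi\rangle^j|\widehat f|\,d\xi$. The second follows from Plancherel's theorem and the bound $\langle\xi\rangle^{j+d}|\widehat f(\xi)|\leq C\|f\|_{W^{j+d,1}}$.
\end{proof}

\subsection{Existence and uniqueness for the reduced equation}
As we shall see, \eqref{VS} reduces to the scalar equation
\begin{equation}\label{red}
\partial_t\Omega+\nu(-\Delta)^\gamma\Omega=\Omega\,Z\I\Omega\qquad\text{in }\R^5 .
\end{equation}

\begin{prop}\label{lwp}
Let $\Omega_0\in\X^j$ for every $j$. There exist $T^*\in(0,\infty]$ and a unique solution of \eqref{red} with initial datum $\Omega_0$ that belongs to $C^1([0,T^*);\X^j)$ for every $j$, and such that $\|\Omega(t)\|_{\X^3}\to\infty$ as $t\to T^*$ if $T^*<\infty$. For every $j\geq3$ the solution depends continuously on $\Omega_0$ in $\X^j$, uniformly on compact subintervals of $[0,T^*)$.
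\end{prop}

\begin{proof}
Let $S(t):=e^{-\nu tA_1}$. As in \eqref{comm},
$$
zS(t)f=S(t)(zf)-2\gamma\,\nu tA_1S(t)\,Z\I f .
$$
The symbol $\nu tA_1S(t)$ is bounded by $1$ and tends to zero pointwise as $t\to0$. Hence, by \eqref{Ibound}, $S(t)$ is a bounded and strongly continuous semigroup on each $\X^j$. By \eqref{Ibound} and \eqref{product} the right-hand side of \eqref{red} is a bounded quadratic map on $\X^j$ for $j\geq3$, and
$$
\|\Omega\,Z\I\Omega\|_{\X^j}\leq C_j\|\Omega\|_{\X^3}\|\Omega\|_{\X^j}.
$$
The contraction principle, applied to Duhamel's formula, gives a unique maximal solution in $\X^j$, together with the blow-up criterion and continuous dependence. By the last estimate and Gronwall's inequality the maximal time does not depend on $j$. Finally, $A_1$ maps $\X^{j'}$ to $\X^j$ for $j'\geq j+2\gamma$ by \eqref{comm}, so the solution is of class $C^1$ in time.
\end{proof}

\subsection{Axisymmetric fields without swirl}
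Equation \eqref{VS} is locally well posed in $H^2(\R^3)$, because its right-hand side is a bounded quadratic map on that space. In particular, smooth solutions are unique. We produce solutions by the classical identification of swirl-free vorticities with functions on $\R^5$. For $f$ radial in $y$ we set
$$
Jf(x):=f(x_1,x_2,0,0,z)\,(x_2,-x_1,0),\qquad x\in\R^3 .
$$

\begin{lemma}\label{lift}
Let $\Omega$ be as in Proposition~\ref{lwp}, and let $a:=Z\I\Omega$. Then $\omega:=J\Omega$ is a divergence-free solution of \eqref{VS}, with $u,\omega\in C^1([0,T^*);H^\infty)$ and $u^r/r=a$.
\end{lemma}

\begin{proof}
For Schwartz functions $f$, radial in $y$, a direct computation gives
$$
\operatorname{div}Jf=0,\qquad\Delta Jf=J\Delta f,\qquad\pi\|Jf\|^2_{L^2(\R^3)}=\|f\|^2_{L^2(\R^5)} .
$$
Thus $J$ intertwines the heat semigroups of $\R^5$ and $\R^3$. By the spectral theorem it intertwines all functions of $-\Delta$. In particular it commutes with $(-\Delta)^\gamma$ and preserves Sobolev norms up to a constant factor. Writing $V:=\I\Omega$, so that $\Omega=-\partial_zV$, we get
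\begin{equation}\label{energy}
\pi\|u\|^2=\|(-\Delta)^{-1/2}\Omega\|^2=\int_{\R^5}V\,ZV\leq\|V\|^2 .
\end{equation}
The same bound holds for $\partial_tu$ and $\partial_tV$, and the regularity of $u$ and $\omega$ follows.

Let $\psi:=(-\Delta)^{-1}\Omega$, so that $\partial_z\psi=ZV=a$. Then
$$
u=\curl J\psi=\big(x_1a,\ x_2a,\ -2\psi-r\partial_r\psi\big).
$$
This is immediate if $\widehat V\in C_c^\infty(\R^5\setminus\{0\})$. By approximation, in general the first two components of $u$ are as stated, and the third depends only on $r$ and $z$. Consequently
$$
(\omega\cdot\nabla)u=\Omega\,(x_2\partial_1-x_1\partial_2)u=\Omega\,(x_2a,-x_1a,0)=J(a\Omega).
$$
This field is divergence-free, and \eqref{VS} follows by applying $J$ to \eqref{red}.
\end{proof}

\subsection{The profile}\label{sec:profile}
We fix an integer $m\geq\gamma$ and set
\begin{equation}\label{exponents}
\alpha:=\frac1{4m},\qquad\beta:=\frac1{6m},\qquad\sigma:=\alpha+4\beta<1,\qquad\delta:=\frac{\alpha-\beta}4=\frac1{48m}.
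\end{equation}
The self-similar variables will be denoted by $(\eta,\zeta)\in\R^4\times\R$. We define
$$
\D:=\beta\,\eta\cdot\nabla_\eta+\alpha\,\zeta\partial_\zeta,\qquad\rho:=\zeta^{4m}+|\eta|^{6m},\qquad
\bar v:=\frac2{1+\rho},\qquad\bar w:=-\partial_\zeta\bar v .
$$
Since $\D\rho=\rho$, we have
\begin{equation}\label{profeq}
\bar v+\D\bar v=\tfrac12\bar v^2,\qquad(1+\alpha)\bar w+\D\bar w=\bar v\bar w .
\end{equation}
Every derivative of $\rho$ is bounded by a multiple of $1+\rho$, and $\zeta\bar w=2m\,\zeta^{4m}\bar v^2$. It follows that
\begin{equation}\label{profbound}
\text{$\bar v$, $\bar w$, $\zeta\bar w$ and each of their derivatives are bounded by a multiple of $\bar v$.}
\end{equation}
The convex set $K_\Lambda:=\{\rho\leq\Lambda\}$ has volume proportional to $\Lambda^\sigma$, and $\sigma<1$. Hence $\bar v\in L^1(\R^5)$. Therefore $\bar v\in W^{j,1}\cap H^j$ and $\bar w\in\X^j$ for every $j$, and $\I\bar w=\bar v$.

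\subsection{Weighted Taylor polynomials}\label{sec:taylor}
Every monomial in $(\eta,\zeta)$ is an eigenfunction of $\D$. We call the eigenvalue its \emph{weight}. Weights are integer multiples of $\frac1{12m}=4\delta$, and a monomial of weight $\ell$ is bounded by $\rho^\ell$.

Let $\PP$ be the finite-dimensional space spanned by the polynomials $\zeta^{2i}|\eta|^{2j}$ of weight $2i\alpha+2j\beta\leq1$. We give $\PP$ the scalar product for which these polynomials are orthonormal, and denote its norm by $|\cdot|$. Then
\begin{equation}\label{outgoing}
(p-\D p)\cdot p\geq0\qquad\text{for every }p\in\PP .
\end{equation}
For a smooth invariant function $f$, let $\Pi f\in\PP$ be the sum of the terms of weight at most $1$ in its Taylor series at the origin. Clearly $\Pi\D=\D\Pi$.

Set $n:=6m+1$. For every $\Lambda>0$ we have
\begin{equation}\label{taylor}
|\Pi f|\leq C\|f\|_{C^n(K_\Lambda)},\qquad
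|f-\Pi f|\leq C\|f\|_{C^n(K_\Lambda)}\,\rho^{1+4\delta}\quad\text{on }K_\Lambda,
\end{equation}
with $C$ depending on $\Lambda$ and $m$. Indeed, the monomials of degree less than $n$ that are discarded by $\Pi$ have weight at least $1+4\delta$. The remainder in Taylor's formula is bounded by a multiple of $(|\eta|+|\zeta|)^n\leq C\rho^{n\beta}$, and $n\beta\geq1+4\delta$.

\section{Proof of the main result}\label{sec:proof}

In view of Lemma~\ref{lift}, we have to construct a singular solution of \eqref{red}. We write the equation for the error in Subsection~\ref{sec:rescale}. Subsections~\ref{sec:energy} and~\ref{sec:point} contain the energy estimate and the pointwise estimate, and in Subsection~\ref{sec:shoot} we choose the initial datum. Throughout the section $C$ denotes constants that depend only on $\nu$, $\gamma$ and $m$. In particular, they do not depend on $T$ or on the solution.

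\subsection{The equation for the error}\label{sec:rescale}
Let $0<T\leq1$, and let $\Omega$ be a solution as in Proposition~\ref{lwp}. For $t<\min\{T,T^*\}$ we set
$$
\tau:=T-t,\qquad s:=-\log\tau,\qquad s_0:=-\log T,\qquad\eta:=\frac y{\tau^\beta},\qquad\zeta:=\frac z{\tau^\alpha},
$$
and we define $w$ and $v=\I w$ by
\begin{equation}\label{ansatz}
\Omega=\tau^{-1-\alpha}(\bar w+w)(\eta,\zeta,s),\qquad\I\Omega=\tau^{-1}(\bar v+v)(\eta,\zeta,s).
\end{equation}
In the new variables $Z$ becomes $Z_\ep$, and $\nu\tau(-\Delta)^\gamma$ becomes $\mu A_\ep$, where $\ep:=\tau^{\alpha-\beta}$ and $\mu:=\nu\tau^{1-2\gamma\alpha}$. By \eqref{exponents} and the inequality $\gamma\leq m$,
\begin{equation}\label{small}
\ep^{1/2}=e^{-2\delta s},\qquad\mu\leq\nu e^{-s/2}\leq\nu e^{-2\delta s}.
\end{equation}
Using \eqref{profeq} we can write \eqref{red} as
\begin{equation}\label{eqw}
\partial_sw+\D w+(1+\alpha)w+\mu A_\ep w=\bar vw+\bar wZ_\ep v+N,
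\end{equation}
where
$$
N:=wZ_\ep v-(\bar w+w)R_\ep\bar v-\mu A_\ep\bar w .
$$
By \eqref{comm}, the function $g:=\zeta w$ satisfies
\begin{equation}\label{eqg}
\partial_sg+\D g+g+\mu A_\ep g+2\gamma\mu A_\ep Z_\ep v=\bar vg+\zeta\bar wZ_\ep v+\zeta N .
\end{equation}
Applying $\I$ to \eqref{red}, rescaling, and using that $\I(\bar vw+\bar wv)=\bar vv$, we also obtain
\begin{equation}\label{eqv}
\partial_sv+\D v+v=\bar vv+F,\qquad F:=\I(N-\bar wR_\ep v)-\mu A_\ep v .
\end{equation}

We now fix the order of differentiability. Let
$$
C_0:=2+2\|\bar w\|_{L^\infty}+2\|\zeta\bar w\|_{L^\infty},
$$
and let $k$ be the smallest integer such that
\begin{equation}\label{choicek}
k\beta\geq C_0+2\qquad\text{and}\qquad k\geq n+2m+10 .
\end{equation}
We use the seminorm $|f|_k^2:=\sum_{i=1}^5\|\partial_i^kf\|^2$, which involves only pure derivatives, and we set
$$
Y_0^2:=\|w\|^2+\|g\|^2,\qquad Y_k^2:=|w|_k^2+|g|_k^2,\qquad Y^2:=Y_0^2+Y_k^2 .
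$$
The quantity $Y$ is equivalent to $\|w\|_{\X^k}$, and $\|v\|_{H^k}\leq CY$ by \eqref{Ibound}.

In the next two subsections we work on an interval $[s_0,s_1]$ on which
\begin{equation}\label{boot}
Y(s)\leq e^{-\delta s}.
\end{equation}

\begin{lemma}\label{errors}
If \eqref{boot} holds, then
$$
\|N\|_{\X^k}+\|R_\ep v\|_{W^{n+5,\infty}}+\|F\|_{C^n(\R^5)}\leq Ce^{-2\delta s}.
$$
\end{lemma}

\begin{proof}
By \eqref{product} we have $\|wZ_\ep v\|_{\X^k}\leq CY^2$. By \eqref{product} and the second estimate of Lemma~\ref{flat}, we have $\|(\bar w+w)R_\ep\bar v\|_{\X^k}\leq C\ep^{1/2}$. Moreover $\|A_\ep\bar w\|_{\X^k}\leq C$ by \eqref{comm}. Together with \eqref{small} and \eqref{boot}, this proves the bound for $N$.

Since $k\geq n+10$, the first estimate of Lemma~\ref{flat} gives $\|R_\ep v\|_{W^{n+5,\infty}}\leq C\ep^{1/2}Y$. Finally, by \eqref{Ibound} and \eqref{choicek},
$$
\|F\|_{H^{n+5}}\leq C\big(\|N\|_{\X^{n+5}}+\|\bar w\|_{\X^{n+5}}\|R_\ep v\|_{W^{n+5,\infty}}+\mu\|v\|_{H^{n+5+2m}}\big)\leq Ce^{-2\delta s},
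$$
and we conclude by the Sobolev embedding.
\end{proof}

\subsection{The energy estimate}\label{sec:energy}
The aim of this subsection is to bound $Y$ in terms of the values of $v$ on a compact set.

\begin{prop}\label{prop:energy}
There exist $\theta\in(0,1]$ and $\Lambda\geq1$, depending only on $\nu$, $\gamma$ and $m$, with the following property. Let
$$
E:=Y_0^2+\theta Y_k^2,\qquad K:=K_{2\Lambda},\qquad M(s):=\sup_K|v(\cdot,s)| .
$$
If \eqref{boot} holds, then
\begin{equation}\label{Eineq}
\frac{dE}{ds}\leq-\frac18E+C\big(M^2+e^{-4\delta s}\big).
\end{equation}
\end{prop}

\begin{proof}
We split the proof into four steps.

\smallskip\noindent\emph{Step 1: The dilation term.}
If $\partial_sf+\D f=h$, then for every $j\geq0$
\begin{equation}\label{dilation}
\frac12\frac d{ds}\|\partial_i^jf\|^2=\Big(\frac\sigma2-j\beta_i\Big)\|\partial_i^jf\|^2+\int\partial_i^jh\,\partial_i^jf,
\end{equation}
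where $\beta_i=\beta$ for $i\leq4$ and $\beta_5=\alpha>\beta$. We apply \eqref{dilation} to $f=w$ and $f=g$. In the original variables these functions are $C^1$ curves in every Sobolev space, and \eqref{dilation} is simply the derivative of the formula for the change of variables in the norm. Thus no decay in $\eta$ is required.

\smallskip\noindent\emph{Step 2: The dissipation.}
Since $|\widehat w|=|\xi_5||\widehat v|$, we have $Z_\ep|\widehat v|\leq|\widehat w|/\lambda_\ep$. We use this bound where $\lambda_\ep\geq4\gamma$, and the bound $A_\ep\leq(4\gamma)^{2\gamma}$ elsewhere. This gives
$$
2\gamma A_\ep Z_\ep|\widehat v|\leq\tfrac12A_\ep|\widehat w|+C|\widehat v| ,
$$
and hence, at every frequency,
$$
-A_\ep|\widehat w|^2-A_\ep|\widehat g|^2+2\gamma A_\ep Z_\ep|\widehat v||\widehat g|\leq C|\widehat v||\widehat g| .
$$
We integrate this inequality against $1$, or against $\sum_i\xi_i^{2k}$. It follows that the terms containing $\mu$ on the left-hand sides of \eqref{eqw} and \eqref{eqg} contribute at most $C\mu Y^2\leq CYe^{-2\delta s}$ to the derivatives of $Y_0^2$ and of $Y_k^2$. By Lemma~\ref{errors}, the contributions of $N$ and $\zeta N$ satisfy the same bound.

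\smallskip\noindent\emph{Step 3: The derivatives of order $k$.}
By the Leibniz rule, for every $\varphi\in W^{k,\infty}$,
$$
|\varphi f|_k\leq\|\varphi\|_{L^\infty}|f|_k+C\|\varphi\|_{W^{k,\infty}}\|f\|_{H^{k-1}} .
$$
We apply this with $\varphi=\bar v\leq2$ and $f=w,g$, and then with $\varphi=\bar w,\zeta\bar w$ and $f=Z_\ep v$. We have $\|Z_\ep v\|_{H^{k-1}}\leq C\|w\|_{\X^{k-1}}$. Moreover, by \eqref{hardy} for the derivatives in $\eta$, and by $\partial_\zeta v=-w$,
$$
|Z_\ep v|_k\leq|v|_k\leq2|g|_k+\|\partial_\zeta^{k-1}w\| .
$$
Combining these estimates with Steps~1 and~2, and recalling that $\sigma<1$, we obtain
$$
\frac12\frac d{ds}Y_k^2\leq(C_0-k\beta)Y_k^2+CY_k\|w\|_{\X^{k-1}}+CYe^{-2\delta s}.
$$
By interpolation, the second term on the right-hand side is at most $Y_k^2+C_1Y_0^2$, for some constant $C_1\geq1$. Hence, by \eqref{choicek},
\begin{equation}\label{top}
\frac12\frac d{ds}Y_k^2\leq-Y_k^2+C_1Y_0^2+CYe^{-2\delta s}.
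\end{equation}

\smallskip\noindent\emph{Step 4: The $L^2$ norms.}
We write $Z_\ep v=v-R_\ep v$. By \eqref{profbound} and Lemma~\ref{errors},
$$
\|\bar wR_\ep v\|+\|\zeta\bar wR_\ep v\|\leq Ce^{-2\delta s}.
$$
Since $\frac\sigma2-1\leq-\frac12$, Steps~1 and~2 and \eqref{profbound} give
$$
\frac12\frac d{ds}Y_0^2\leq-\frac12Y_0^2+\int\bar v\,(w^2+g^2)+C\int\bar v\,|v|\,(|w|+|g|)+CYe^{-2\delta s}.
$$
Outside $K_\Lambda$ we have $\bar v\leq2/\Lambda$, and $\|v\|\leq2Y_0$ by \eqref{hardy}. We can therefore fix $\Lambda$ so large that the two integrals, restricted to the complement of $K_\Lambda$, contribute at most $\frac14Y_0^2$.

On $K_\Lambda$ the second integral is at most $CMY$. To estimate the first one, let $\phi$ be a smooth function with $0\leq\phi\leq1$, equal to $1$ on $K_\Lambda$ and supported in $K$. Since $\zeta$ is bounded on $K_\Lambda$,
$$
\int_{K_\Lambda}\bar v\,(w^2+g^2)\leq C\int\phi\,w^2=C\int v\,\partial_\zeta(\phi w)\leq CMY .
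$$
We have shown that
\begin{equation}\label{low}
\frac12\frac d{ds}Y_0^2\leq-\frac14Y_0^2+CY\big(M+e^{-2\delta s}\big).
\end{equation}

Now let $\theta:=1/(8C_1)$. Adding $\theta$ times \eqref{top} to \eqref{low}, we find
$$
\frac{dE}{ds}\leq-\frac14E+CY\big(M+e^{-2\delta s}\big).
$$
Since $Y^2\leq E/\theta$, Young's inequality gives \eqref{Eineq}.
\end{proof}

\subsection{The pointwise estimate}\label{sec:point}
To estimate $M$ we introduce the invariant function $q:=v/\bar v^2$. By \eqref{profeq} we have $\D(\bar v^2)=(\bar v-2)\bar v^2$. Hence the potential disappears from \eqref{eqv}, which becomes
\begin{equation}\label{eqq}
\partial_sq+\D q=q+G,\qquad G:=F/\bar v^2 .
\end{equation}
We decompose
$$
q=p+q^\perp,\qquad p(s):=\Pi q(\cdot,s)\in\PP .
$$

\begin{prop}\label{prop:point}
Assume that \eqref{boot} holds, and that $q^\perp(\cdot,s_0)=0$ on $K$. Then
\begin{equation}\label{pode}
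\Big|\frac{dp}{ds}-(p-\D p)\Big|\leq Ce^{-2\delta s}
\end{equation}
and
\begin{equation}\label{Mbound}
M(s)\leq C\big(|p(s)|+e^{-2\delta s}\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{errors} we have $\|G\|_{C^n(K)}\leq Ce^{-2\delta s}$. Applying $\Pi$ to \eqref{eqq} and using \eqref{taylor}, we obtain \eqref{pode}.

The remainder $q^\perp$ satisfies \eqref{eqq} with $G$ replaced by $G^\perp:=G-\Pi G$. By \eqref{taylor},
$$
|G^\perp|\leq Ce^{-2\delta s}\rho^{1+4\delta}\qquad\text{on }K .
$$
For $h\geq0$ the map $\Phi_h(\eta,\zeta):=(e^{-\beta h}\eta,e^{-\alpha h}\zeta)$ satisfies $\rho\circ\Phi_h=e^{-h}\rho$, and so it sends $K$ into itself. Integrating along characteristics, we get on $K$
\begin{align*}
|q^\perp(\cdot,s)|&=\Big|\int_{s_0}^se^{s-s'}G^\perp(\Phi_{s-s'}(\cdot),s')\,ds'\Big|\\
&\leq C\int_{s_0}^se^{-4\delta(s-s')}e^{-2\delta s'}\,ds'\leq Ce^{-2\delta s}.
\end{align*}
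Since $v=\bar v^2(p+q^\perp)$, this proves \eqref{Mbound}.
\end{proof}

\subsection{The choice of the initial datum}\label{sec:shoot}
Let $\chi_0$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_L:=\chi_0(\rho/L)$. The derivatives of $\chi_L$ and of $\zeta\partial_\zeta\chi_L$ are bounded uniformly in $L\geq1$. Thus, by \eqref{profbound} and dominated convergence,
$$
\partial_\zeta\big((1-\chi_L)\bar v\big)\to0\quad\text{in }\X^k\qquad\text{as }L\to\infty .
$$
Given $s_0$, we fix $L\geq2\Lambda$ so large that the norm of this function is at most $e^{-2\delta s_0}$. For $b$ in the closed ball
$$
B:=\{b\in\PP:\ |b|\leq e^{-3\delta s_0/2}\}
$$
we consider the solution of \eqref{red} whose initial datum is given by \eqref{ansatz} and
\begin{equation}\label{datum}
\bar v+v(\cdot,s_0)=\chi_L\bar v+\chi_{2\Lambda}\bar v^2\,b .
\end{equation}
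The datum $\Omega_0$ is smooth, compactly supported, radial in $y$ and odd in $z$, and it depends continuously on $b$. On $K$ we have $q(\cdot,s_0)=b$. Therefore
\begin{equation}\label{initial}
p(s_0)=b,\qquad q^\perp(\cdot,s_0)=0\ \text{ on }K,\qquad Y(s_0)\leq Ce^{-3\delta s_0/2}.
\end{equation}

We say that the solution is \emph{trapped} on $[s_0,s_1]$ if it is defined on this interval and satisfies there
\begin{equation}\label{trap}
Y(s)\leq e^{-\delta s},\qquad|p(s)|\leq e^{-3\delta s/2}.
\end{equation}

\begin{lemma}\label{improve}
If $s_0$ is sufficiently large, the following holds for every $b\in B$. Suppose that the solution is trapped on $[s_0,s_1]$, and let $s\in[s_0,s_1]$. Then
\begin{itemize}
\item[(i)] $Y(s)\leq\frac12e^{-\delta s}$;
\item[(ii)] if $|p(s)|=e^{-3\delta s/2}$, then $\frac d{ds}\big(e^{3\delta s}|p|^2\big)>0$ at $s$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Mbound} and \eqref{trap} we have $M\leq Ce^{-3\delta s/2}$. Hence \eqref{Eineq} yields
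$$
\frac{dE}{ds}\leq-\frac18E+Ce^{-3\delta s}.
$$
Since $3\delta\leq\frac1{16}$ and $E(s_0)\leq Ce^{-3\delta s_0}$ by \eqref{initial}, we deduce that $E(s)\leq Ce^{-3\delta s}$. Thus $Y(s)\leq Ce^{-\delta s_0/2}e^{-\delta s}$, which gives (i) for large $s_0$.

If $|p(s)|=e^{-3\delta s/2}$, then by \eqref{outgoing} and \eqref{pode}
$$
\frac d{ds}\big(e^{3\delta s}|p|^2\big)\geq3\delta-Ce^{3\delta s}|p|\,e^{-2\delta s}=3\delta-Ce^{-\delta s/2},
$$
which is positive for large $s_0$.
\end{proof}

We fix $s_0$ as in Lemma~\ref{improve}, and so large that \eqref{initial} implies \eqref{trap} at $s=s_0$. We claim that for some $b\in B$ the solution is trapped on $[s_0,s_1]$ for every $s_1$.

Assume, for contradiction, that
$$
s^*(b):=\sup\{s_1\geq s_0:\ \text{the solution is trapped on }[s_0,s_1]\}
$$
is finite for every $b\in B$. By \eqref{trap} the norm $\|\Omega\|_{\X^k}$ stays bounded as $s\to s^*(b)$. By Proposition~\ref{lwp} the solution is therefore defined beyond $s^*(b)$, and it is trapped on $[s_0,s^*(b)]$. By (i), the first inequality in \eqref{trap} is strict on this interval. Hence the second one must be an equality at $s^*(b)$. By (ii), the second inequality is strict for $s_0\leq s<s^*(b)$, and it fails for all $s>s^*(b)$ sufficiently close to $s^*(b)$. These two facts, together with continuous dependence on the datum, show that $s^*$ is a continuous function of $b$. They also show that $s^*(b)=s_0$ for $b\in\partial B$. Consequently
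$$
b\mapsto e^{3\delta(s^*(b)-s_0)/2}\,p(s^*(b))
$$
is a continuous map from $B$ to $\partial B$ which is the identity on $\partial B$. By Brouwer's theorem no such map exists, and the claim is proved.

\subsection{Conclusion}
Let $\Omega$ be the solution given by the claim, and let $T=e^{-s_0}$. Then $\Omega$ is defined on $[0,T)$, and \eqref{boot} holds for all $s\geq s_0$. By Lemma~\ref{lift}, $\omega=J\Omega$ is a solution of \eqref{VS} with the required regularity, and $\omega_0=J\Omega_0\in C_c^\infty(\R^3;\R^3)$. Moreover,
$$
\frac{u^r}r=\frac1\tau Z_\ep(\bar v+v)=\frac1\tau\big(\bar v-R_\ep\bar v+Z_\ep v\big).
$$
By Lemma~\ref{flat} and the Sobolev embedding,
$$
\|R_\ep\bar v\|_{L^\infty}+\|Z_\ep v\|_{L^\infty}\leq C(\ep^{1/2}+Y)\leq C\tau^\delta .
$$
Since $\bar v/\tau=2/(\tau+z^{4m}+r^{6m})$, we obtain \eqref{profile}. Finally,
$$
|\omega|=r|\Omega|=\tau^{-1-\alpha+\beta}\,|\eta|\,|\bar w+w| .
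$$
At the points where $|\eta|=\zeta=1$ the function $\bar w$ does not vanish, while $w\to0$ uniformly as $s\to\infty$. This proves \eqref{rate}, and concludes the proof of Theorem~\ref{main}.\qed

\begin{remark}
For $m=1$ the space $\PP$ is spanned by $1$, $\zeta^2$, $\zeta^4$, $|\eta|^2$, $|\eta|^4$, $|\eta|^6$ and $\zeta^2|\eta|^2$, so seven parameters are adjusted in \eqref{datum}. We do not claim that the singularity is stable.
\end{remark}

\begin{remark}
By \eqref{energy} and Lemma~\ref{flat}, the kinetic energy of our solution satisfies
$$
\pi\|u(t)\|^2=(T-t)^{-2+\sigma}\big(\|\bar v\|^2+o(1)\big)\qquad\text{as }t\to T .
$$
It is finite before the blow-up time, but unbounded. Whether \eqref{VS} with $\nu>0$ and $\gamma=1$ admits singularities of bounded energy is not decided by our method.
\end{remark}

\section{The Constantin--Lax--Majda equation in higher dimensions}\label{sec:scalar}

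We now turn to the scalar equation
\begin{equation}\label{CLM}
\partial_t\vartheta+\nu(-\Delta)^\gamma\vartheta=\vartheta\,\T\vartheta\qquad\text{in }\R^d,\quad d\geq2,
\end{equation}
where the symbol of $\T$ is real, even, homogeneous of degree zero, and Lipschitz continuous on the unit sphere. The basic examples are the second-order Riesz transforms $\partial_i\partial_j\Delta^{-1}$. No sign condition is imposed on the symbol.

\begin{theorem}\label{scalar}
Let $\nu\geq0$ and $\gamma>0$, and let $\T\neq0$ be as above. There exist $T>0$, $\vartheta_0\in C_c^\infty(\R^d)$ and a solution $\vartheta\in C^1([0,T);H^\infty)$ of \eqref{CLM} with initial datum $\vartheta_0$, such that $(T-t)\|\vartheta(t)\|_{L^\infty}$ has a positive limit as $t\to T$.
\end{theorem}

\begin{proof}
After rotating the coordinates and multiplying $\vartheta$ by a non-zero constant, we may assume that the symbol of $\T$ equals $\frac12$ at $\pm e_d$. The analogue of Proposition~\ref{lwp} holds in the spaces $H^j$, $j\geq d$, on which the right-hand side of \eqref{CLM} is a bounded quadratic map.

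We take an integer $m\geq\max\{\gamma,d\}$ and keep the notation of Subsections~\ref{sec:profile}, \ref{sec:taylor} and~\ref{sec:rescale}, now with $\eta\in\R^{d-1}$ and $\sigma:=\alpha+(d-1)\beta<1$. No symmetry is imposed. Accordingly, $\PP$ is spanned by all the monomials of weight at most $1$, which we declare orthonormal. Properties \eqref{outgoing} and \eqref{taylor} are unchanged.

Let $\T_\ep$ be the multiplier with symbol $\T(\ep\xi',\xi_d)$, and let $R_\ep:=\frac12-\T_\ep$. The unit vector $(\ep\xi',\xi_d)/\lambda_\ep$ is at distance at most $\sqrt2\,\ep|\xi'|/\lambda_\ep$ from one of the points $\pm e_d$. Hence $R_\ep$ satisfies \eqref{Rsymbol} up to a constant factor, and Lemma~\ref{flat} applies. Writing $\vartheta=\tau^{-1}(\bar v+v)(\eta,\zeta,s)$ and using \eqref{profeq}, we obtain
$$
\partial_sv+\D v+v+\mu A_\ep v=\tfrac12\bar vv+\bar v\,\T_\ep v+N,\qquad
N:=v\,\T_\ep v-(\bar v+v)R_\ep\bar v-\mu A_\ep\bar v .
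$$
This is \eqref{eqv} with $F:=N-\bar vR_\ep v-\mu A_\ep v$. We set $C_0:=1+2\sup|\T|$, we choose $k$ with $k\beta\geq C_0+2$ and $k\geq n+2m+2d$, and we define $Y_0:=\|v\|$ and $Y_k:=|v|_k$.

Assume \eqref{boot}. By Lemma~\ref{flat} and the algebra property of $H^k$,
$$
\|N\|_{H^k}+\|R_\ep v\|_{W^{n+d,\infty}}+\|F\|_{C^n}\leq Ce^{-2\delta s},
$$
which replaces Lemma~\ref{errors}. In the energy estimate the dissipation now has a good sign by itself. By the Leibniz rule,
$$
\big|\tfrac12\bar vv+\bar v\,\T_\ep v\big|_k\leq C_0Y_k+C\|v\|_{H^{k-1}},
$$
and \eqref{top} follows as before. At the level of $L^2$ we have
$$
\frac12\frac d{ds}Y_0^2\leq-\frac12Y_0^2+\int\bar vv^2+CYe^{-2\delta s},
$$
and taking $\Lambda=8$ we obtain \eqref{low}. Thus Proposition~\ref{prop:energy} holds.

Subsections~\ref{sec:point} and~\ref{sec:shoot} use only \eqref{eqv}, the bound on $F$, and Proposition~\ref{prop:energy}. They apply without change, with $L$ chosen so that $\|(1-\chi_L)\bar v\|_{H^k}\leq e^{-2\delta s_0}$. We obtain a smooth and compactly supported datum for which $\|v(s)\|_{H^k}\leq Ce^{-\delta s}$ for all $s\geq s_0$. Therefore $(T-t)\|\vartheta(t)\|_{L^\infty}\to\|\bar v\|_{L^\infty}=2$.
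\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J.~Bricmont and A.~Kupiainen, Universality in blow-up for nonlinear heat equations, \emph{Nonlinearity} \textbf{7} (1994).

\bibitem{CLM} P.~Constantin, P.D.~Lax and A.~Majda, A simple one-dimensional model for the three-dimensional vorticity equation, \emph{Comm. Pure Appl. Math.} \textbf{38} (1985).

\bibitem{HV} M.A.~Herrero and J.J.L.~Vel\'azquez, Flat blow-up in one-dimensional semilinear heat equations, \emph{Differential Integral Equations} \textbf{5} (1992).

\bibitem{HL} T.Y.~Hou and Z.~Lei, On the stabilizing effect of convection in three-dimensional incompressible flows, \emph{Comm. Pure Appl. Math.} \textbf{62} (2009).

\bibitem{La} O.A.~Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry, \emph{Zap. Nauchn. Sem. LOMI} \textbf{7} (1968).

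\bibitem{Li} J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MRRS} F.~Merle, P.~Rapha\"el, I.~Rodnianski and J.~Szeftel, On the implosion of a compressible fluid II: Singularity formation, \emph{Ann. of Math.} \textbf{196} (2022).

\bibitem{MRS} F.~Merle, P.~Rapha\"el and J.~Szeftel, On strongly anisotropic type I blowup, \emph{Int. Math. Res. Not.} (2020).

\bibitem{MZ} F.~Merle and H.~Zaag, Stability of the blow-up profile for equations of the type $u_t=\Delta u+|u|^{p-1}u$, \emph{Duke Math. J.} \textbf{86} (1997).

\bibitem{Mi1} E.~Miller, Finite-time blowup for the inviscid vortex stretching equation, \emph{Nonlinearity} \textbf{36} (2023).

\bibitem{Mi2} E.~Miller, Finite-time blowup for a Navier--Stokes model equation for the self-amplification of strain, \emph{Anal. PDE} \textbf{16} (2023).

\bibitem{MS} S.~Montgomery-Smith, Finite time blow up for a Navier--Stokes like equation, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001).

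\bibitem{OP} S.-J.~Oh and F.~Pasqualotto, Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation, \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).

\bibitem{OO} H.~Okamoto and K.~Ohkitani, On the role of the convection term in the equations of motion of incompressible fluid, \emph{J. Phys. Soc. Japan} \textbf{74} (2005).

\bibitem{Sch} S.~Schochet, Explicit solutions of the viscous model vorticity equation, \emph{Comm. Pure Appl. Math.} \textbf{39} (1986).

\bibitem{Tao} T.~Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} \textbf{29} (2016).

\bibitem{UY} M.R.~Ukhovskii and V.I.~Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, \emph{J. Appl. Math. Mech.} \textbf{32} (1968).

\end{thebibliography}

\end{document}
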